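# Hörmander's characteristic Cauchy problem for Lipschitz and rougher metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmander solved the wave equation with finite-energy data on an arbitrary weakly spacelike Lipschitz hypersurface. He remarked that his theorem should hold for Lipschitz metrics and bounded lower order coefficients. We prove this, and show that much less is needed: the metric may be merely measurable in space and of bounded variation in time. We obtain strong traces, an exact energy identity, and the same theorem for a class of symmetric systems that includes Maxwell's equations. We also show that, for every modulus of continuity weaker than Lipschitz, the characteristic problem can be ill posed while the ordinary Cauchy problem remains well posed in the energy space.

## 1. Introduction

### 1.1. Known results

Let $X$ be a compact manifold with a smooth density $dx$ and a time-dependent Riemannian metric $g(t)$. Consider

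$$\partial_t^2u-\operatorname{div}(g^{-1}du)+L_1u=0,\qquad L_1=b^0\partial_t+b\cdot\nabla+c. \tag{1}$$

Let $\Sigma=\{t=\varphi(x)\}$, where $\varphi$ is Lipschitz and $|d\varphi|_g\le1$ almost everywhere on $\Sigma$. For smooth coefficients, Hörmander [9] proved that

$$u\longmapsto (u|_\Sigma,\ \partial_tu|_\Sigma)\in H^1(\Sigma)\oplus L^2\big(\Sigma,(1-|d\varphi|_g^2)\,dx\big) \tag{2}$$

is an isomorphism on the space of finite-energy solutions. He remarked that the proper generality should be a Lipschitz metric and bounded coefficients in $L_1$, but did not prove this.

The best result I know in this direction is due to Nicolas [12, 13]. He solved the ordinary Cauchy problem under Hörmander's proposed hypotheses. For the characteristic problem he assumed in addition that $\Sigma$ is totally null, that $g\in L^\infty_{\rm loc}(\mathbb R;C^1(X))$, and that $b^0,b\in L^\infty_{\rm loc}(\mathbb R;C^0(X))$. Bär and Tagne Wafo [2] extended the characteristic problem in a different direction, to general globally hyperbolic manifolds, keeping the coefficients smooth.

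Much more is known for data on $\{t=\text{const}\}$. Coefficients of bounded variation in time are classical [1, 6]. Systems with measurable time-independent coefficients are treated in [3]. Below Lipschitz regularity, derivatives can be lost [4, 5], although there are large classes of coefficients for which no loss occurs [8].

### 1.2. New results

Let $X$ be any smooth Riemannian manifold, not necessarily compact or complete, with volume $dx$. Let $V$ be either $H^1(X)$ or $H^1_0(X)$, and let $I$ be a bounded open interval. All functions are real. We consider $\Box+L_1$, where

$$\Box u=\partial_t(\rho u_t+\beta\cdot\nabla u)-\operatorname{div}(A\nabla u-\beta u_t).$$

The coefficients are Borel functions on $I\times X$, and $A$ is symmetric. We make three assumptions.

* **(H1)** For some $\kappa>0$, we have $\kappa\le\rho\le\kappa^{-1}$, $\kappa\le A\le\kappa^{-1}$ and $|\beta|\le\kappa^{-1}$.
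* **(H2)** There is a finite positive measure $\mu$ on $I$ such that $G=(\rho,\beta,A)$ satisfies $|G(t,x)-G(s,x)|\le\mu((s,t])$ for all $x$ and all $s<t$.
* **(H3)** For some $m\in L^1(I)$, we have $|b^0|+|b|\le m(t)$ and $\|c(t)h\|_{L^2}\le m(t)\|h\|_{H^1}$ for all $h\in V$.

No regularity in $x$ is assumed, and jumps in $t$ are allowed. If $X$ is compact of dimension $n\ge3$, then (H3) allows $c\in L^1(I;L^n)$.

A *graph* is a locally Lipschitz function $\varphi$ on $X$ with bounded gradient and with values in a compact subset of $I$. We write $h_\varphi(x)=h(\varphi(x),x)$. The graph is *weakly spacelike* if

$$w:=\rho_\varphi-2\beta_\varphi\cdot\nabla\varphi-A_\varphi\nabla\varphi\cdot\nabla\varphi\ \ge0\quad\text{a.e.}$$

Let $\mathcal F$ be the Banach space of functions with

$$u\in L^\infty(I;V),\qquad u_t\in L^\infty(I;L^2),\qquad \Box u\in L^1(I;L^2),$$

normed by the sum of these three norms. Here $\Box u$ is defined by testing against $C_c^\infty(I)\otimes V$. For $u\in\mathcal F$, the function $u(\cdot,x)$ is absolutely continuous for a.e. $x$. This defines $u_\varphi\in L^2(X)$, which is the usual Sobolev trace.

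**Theorem 1.** *Assume (H1)–(H3), and let $\varphi$ be a weakly spacelike graph.*

*(a) If $u\in\mathcal F$, then $u\in C(I;V)$ and $\rho u_t+\beta\cdot\nabla u\in C(I;L^2)$. Moreover $u_\varphi\in V$, and*

$$\dot u_\varphi:=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}(u_{\varphi+\varepsilon}-u_\varphi)$$

*exists in the norm of $L^2(X,w\,dx)$.*

*(b) The map*

$$\mathcal F\to L^1(I;L^2)\oplus V\oplus L^2(X,w\,dx),\qquad u\mapsto(\Box u+L_1u,\ u_\varphi,\ \dot u_\varphi)$$

*is an isomorphism. Its norm and that of its inverse are bounded in terms of $\kappa$, $\mu(I)$, $\|m\|_{L^1}$ and $|I|$ only.*

*(c) Put $\mathcal E_\varphi(u)=\int_X\big(u_\varphi^2+A_\varphi\nabla(u_\varphi)\cdot\nabla(u_\varphi)+w\,\dot u_\varphi^2\big)dx$. If $\mu$ is absolutely continuous and $\varphi\le\psi$ are weakly spacelike, then every $u\in\mathcal F$ satisfies*

$$\mathcal E_\psi(u)-\mathcal E_\varphi(u)=\iint_{\varphi<t\le\psi}\Big(2u_t(\Box u+u)+A_t\nabla u\cdot\nabla u-\rho_tu_t^2-2u_t\,\beta_t\cdot\nabla u\Big)dt\,dx .$$

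The identity for general $\mu$ is (4) below.

**Corollary 2 (Hörmander's remark).** *Let $X$ be compact, let $g$ be locally Lipschitz on $\mathbb R\times X$, and let $L_1$ have coefficients in $L^\infty_{\rm loc}$. For every weakly spacelike Lipschitz graph $\Sigma$, the map (2) is an isomorphism on the space of solutions of (1) in $C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2)$.*

To deduce this, choose a smooth background metric with volume $dx$, take $\rho=1$, $\beta=0$, $A=g^{-1}$, and exhaust $\mathbb R$ by bounded intervals.

The next theorem shows that (H2) cannot be replaced by any modulus of continuity weaker than Lipschitz. In contrast with [4, 5], the ordinary Cauchy problem stays well posed. The example has $\rho=A=a$ and $\beta=0$.

**Theorem 3.** *Let $X=\mathbb R/4\mathbb Z$. Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(s)/s\to\infty$ as $s\to0$. There exist a function $a:\mathbb R\times X\to[\frac12,2]$, with modulus of continuity $\omega$ and smooth except at one point, and a Lipschitz function $\varphi$ with $|\varphi'|=1$ a.e., such that the equation*

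$$\partial_t(au_t)=\partial_x(au_x) \tag{3}$$

*has the following properties.*

*(i) Cauchy data in $H^1\oplus L^2$ at any time determine a unique solution with $(u,u_t)\in L^\infty_{\rm loc}(\mathbb R;H^1\oplus L^2)$. This pair is continuous in time, and the energies $\int a(u_t^2+u_x^2)dx$ at any two times differ by a factor of at most $2$.*

*(ii) On these solutions, the ratio $\|u_\varphi\|_{H^1}/\|(u,u_t)(0)\|_{H^1\oplus L^2}$ takes arbitrarily large and arbitrarily small values. Some solution has $u_\varphi\notin H^1$. It is also false that every element of $H^1$ is the trace $u_\varphi$ of exactly one solution.*

**Method.** We do not approximate the metric or the hypersurface. We average the solution in time only. Its restrictions to $\Sigma$ then form a Cauchy family for the degenerate flux norm, because the commutator errors in the bilinear energy identity have a limit once they are symmetrized. Existence follows by duality on each side of $\Sigma$.

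Mollification and duality are classical tools [7, 11], and time smoothing is used for rough autonomous systems in [3]. The energy on truncated slices is Hörmander's [9]. Theorem 3 combines oscillating blocks, as in [5], with the unboundedness of triangular truncation [10].

## 2. A theorem for symmetric systems

Let $E\to X$ be a Euclidean vector bundle of finite rank. Let $\mathcal H=L^2(X;E)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We write $\|\cdot\|_p$ for the norm of $L^p(I;\mathcal H)$. Consider

$$PW=P_0W+BW,\qquad P_0W=\partial_t(MW)+DW,$$

under the following assumptions.

* **(D)** $D$ is skew-adjoint on $\mathcal H$, and its domain $\mathcal D$ carries the graph norm. There is a bounded measurable bundle map $\sigma:T^*X\to\operatorname{Sym}(E)$ such that, for all $\chi\in W^{1,\infty}(X)$ and $z\in\mathcal D$, we have $\chi z\in\mathcal D$ and $D(\chi z)=\chi Dz+\sigma(d\chi)z$.
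* **(M)** $M(t,x)$ and $B(t,x)$ are Borel fields of endomorphisms, and $M$ is symmetric. With $\mu$ finite and $m\in L^1(I)$,
$$\kappa\le M\le\kappa^{-1},\qquad |M(t,x)-M(s,x)|\le\mu((s,t]),\qquad |B(t,x)|\le m(t).$$

One example is Maxwell's system in a rough time-dependent medium filling an open subset of $\mathbb R^3$. There $D(\mathbf E,\mathbf H)=(-\operatorname{curl}\mathbf H,\operatorname{curl}\mathbf E)$ on $H_0(\operatorname{curl})\oplus H(\operatorname{curl})$.

In operator norm, $M(t)$ is right continuous and has left limits $M(t-)$. There is a symmetric Borel field $K$ with $|K|\le1$ such that

$$M(t,x)-M(s,x)=\int_{(s,t]}K(r,x)\,d\mu(r).$$

Indeed, take the limit of $(M(t,x)-M(s,x))/\mu((s,t])$ along the dyadic intervals $(s,t]\ni r$ where this limit exists, and take $0$ elsewhere.

Let $\mathcal W$ be the space of $W\in L^\infty(I;\mathcal H)$ for which there is $F\in L^1(I;\mathcal H)$ with

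$$\tfrac{d}{dt}(MW,z)=(W,Dz)+(F,z)\qquad\text{for all }z\in\mathcal D,$$

in the sense of distributions on $I$. We then write $P_0W=F$. The norm of $\mathcal W$ is $\|W\|_\infty+\|P_0W\|_1$.

For the system, a graph $\varphi$ is *weakly spacelike* if

$$N_\varphi:=M_\varphi-\sigma(d\varphi)\ge0\quad\text{a.e.}$$

Let $L^2_\varphi$ be the space of measurable sections $Y$ with $\|Y\|_\varphi^2:=\int N_\varphi Y\cdot Y\,dx<\infty$, modulo those of norm zero. Its inner product is written $(\cdot,\cdot)_\varphi$. It is a Hilbert space, since $N_\varphi^{1/2}$ identifies it with the closed subspace of $\mathcal H$ of sections with values in the range of $N_\varphi(x)$.

Constants are weakly spacelike. Since $d\varphi=d\psi$ a.e. on $\{\varphi=\psi\}$, so are the maximum $\varphi\vee\psi$ and the minimum $\varphi\wedge\psi$ of two weakly spacelike graphs.

For weakly spacelike $\varphi\le\psi$, put

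$$\Omega=\Omega(\varphi,\psi)=\{(t,x):\varphi(x)<t\le\psi(x)\}.$$

The choice of endpoints matters: the multiplication operator $1_\Omega(t)$ on $\mathcal H$ is **strongly left continuous** in $t$. Finally, put

$$W^\varepsilon(t)=\frac1\varepsilon\int_t^{t+\varepsilon}W(s)\,ds .$$

**Theorem 4.** *Assume (D) and (M). Let $W\in\mathcal W$, and let $\varphi\le\psi$ be weakly spacelike.*

*(a) The function $U=MW$ has a representative in $C(I;\mathcal H)$. Thus $W(t)=M(t)^{-1}U(t)$ is right continuous, with left limits $W^-(t)=M(t-)^{-1}U(t)$.*

*(b) The limit $\gamma_\varphi W=\lim_{\varepsilon\downarrow0}(W^\varepsilon)_\varphi$ exists in the norm of $L^2_\varphi$, and*

$$\|\gamma_\psi W\|_\psi^2-\|\gamma_\varphi W\|_\varphi^2=2\int(1_\Omega P_0W,W)\,dt-\int(1_\Omega KW,W^-)\,d\mu. \tag{4}$$

*(c) For both $\theta=\varphi$ and $\theta=\psi$,*

$$\|1_\Omega W\|_\infty+\|\gamma_\varphi W\|_\varphi+\|\gamma_\psi W\|_\psi\le C\big(\|\gamma_\theta W\|_\theta+\|1_\Omega PW\|_1\big), \tag{5}$$

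*where $C$ depends only on $\kappa$, $\mu(I)$ and $\|m\|_{L^1}$.*

*(d) The map $(P,\gamma_\varphi):\mathcal W\to L^1(I;\mathcal H)\oplus L^2_\varphi$ is an isomorphism.*

## 3. Proof of Theorem 4

### 3.1. Green's formula for regular functions

Let $Q=M\partial_t+D$ and $\mathcal R=W^{1,1}_{\rm loc}(I;\mathcal H)\cap L^1_{\rm loc}(I;\mathcal D)$. Each $Z\in\mathcal R$ has a representative that is locally absolutely continuous in $t$ for a.e. $x$. By Minkowski's inequality, the supremum of $|Z(t,x)|$ over a compact time interval belongs to $L^2(X)$. In particular $Z_\varphi\in\mathcal H$.

**Lemma 5.** *For $Y,Z\in\mathcal R$,*

$$(Y_\psi,Z_\psi)_\psi-(Y_\varphi,Z_\varphi)_\varphi=\int\big[(1_\Omega QY,Z)+(1_\Omega Y,QZ)\big]dt+\int(1_\Omega KY,Z)\,d\mu. \tag{6}$$

*Proof.* Apply the Stieltjes product rule to $MY\cdot Z$ on $(\varphi(x),\psi(x)]$, and integrate in $x$. This gives (6) with $M\partial_t$ in place of $Q$, and with $M_\varphi,M_\psi$ in place of $N_\varphi,N_\psi$.

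Next, (D) gives

$$(\chi Dy,z)+(\chi y,Dz)=-(\sigma(d\chi)y,z)\qquad(y,z\in\mathcal D).$$

Let $h$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Take $y=Y(t)$, $z=Z(t)$ and $\chi=h((t-\varphi)/\delta)-h((t-\psi)/\delta)$. Integrate in $t$ and let $\delta\downarrow0$. Dominated convergence gives

$$\int\big[(1_\Omega DY,Z)+(1_\Omega Y,DZ)\big]dt=(\sigma(d\varphi)Y_\varphi,Z_\varphi)-(\sigma(d\psi)Y_\psi,Z_\psi).$$

Adding the two identities proves (6). ∎

### 3.2. Continuity in time

Let $W\in\mathcal W$ and $F=P_0W$. The function $U=MW$ is bounded in $\mathcal H$, and $(U,z)$ is absolutely continuous for $z$ in the dense set $\mathcal D$. So $U$ has a weakly continuous representative.

Define $W(t)=M(t)^{-1}U(t)$ for every $t$. Then $W$ is weakly right continuous, and hence $W^\varepsilon(t)\rightharpoonup W(t)$ for every $t$.

Integrate the equation from $t$ to $t+\varepsilon$ and use $D^*=-D$. This shows that $W^\varepsilon(t)\in\mathcal D$ and

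$$\partial_tU^\varepsilon+DW^\varepsilon=F^\varepsilon. \tag{7}$$

So $W^\varepsilon$ is of class $\mathcal R$ on its interval of definition, and

$$QW^\varepsilon(t)=F^\varepsilon(t)-\frac{M(t+\varepsilon)-M(t)}{\varepsilon}\,W(t+\varepsilon). \tag{8}$$

Pair (7) with $Z\in\mathcal R$, integrate by parts, and let $\varepsilon\downarrow0$. For all $s<t$ we get

$$(U(t),Z(t))-(U(s),Z(s))=\int_s^t\big[(F,Z)+(W,QZ)\big]dr .$$

Now take $Z=W^\varepsilon$. By (8),

$$\int_s^t\|QW^\varepsilon\|\,dr\le\int_s^{t+\varepsilon}\|F\|\,dr+\|W\|_\infty\,\mu((s,t+\varepsilon]).$$

Letting $\varepsilon\downarrow0$, we find that $e(t)=(M(t)^{-1}U(t),U(t))$ satisfies, for all $s<t$,

$$|e(t)-e(s)|\le2\|W\|_\infty\int_s^t\|F\|\,dr+\|W\|_\infty^2\,\mu((s,t]).$$

Hence $(M(s)^{-1}U(t),U(t))\to e(s)$ as $t\downarrow s$. Together with weak continuity, this shows that $U$ is strongly right continuous.

The hypotheses are preserved if we reverse time, replacing $M(t)$ by $M((-t)-)$, $D$ by $-D$, and $\mu$ by its reflection. So $U$ is also left continuous. This proves (a).

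### 3.3. Traces and the energy identity

Let $Y$ be a bounded Borel function of time with values in $\mathcal H$. By (8) and Fubini's theorem,

$$\begin{aligned}\int(1_\Omega QW^\varepsilon,Y)\,dt={}&\int(1_\Omega F^\varepsilon,Y)\,dt\\&-\int\!\!\int_0^1\big(1_\Omega(r-\alpha\varepsilon)K(r)W(r+(1-\alpha)\varepsilon),\ Y(r-\alpha\varepsilon)\big)\,d\alpha\,d\mu(r).\end{aligned}$$

Since $1_\Omega$ is strongly left continuous and $W$ is right continuous, the first entry of the last inner product converges in norm to $1_\Omega(r)K(r)W(r)$. Also $F^\varepsilon\to F$ in $L^1_{\rm loc}(I;\mathcal H)$. By dominated convergence,

$$\begin{aligned}\int(1_\Omega QW^\varepsilon,Y)\,dt={}&\int(1_\Omega F,Y)\,dt-\int\Big((1_\Omega KW)(r),\int_0^1Y(r-\alpha\varepsilon)\,d\alpha\Big)d\mu(r)\\&+o(1)\sup_t\|Y(t)\|,\end{aligned} \tag{9}$$

where the $o(1)$, as $\varepsilon\downarrow0$, is uniform in $Y$.

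Apply (6) to the pair $W^\varepsilon,W^\delta$. Use (9) with $Y=W^\delta$, and again with $\varepsilon$ and $\delta$ exchanged. The two inner averages that arise add up to

$$\int_0^1\!\!\int_0^1\big[W(r+\alpha'\delta-\alpha\varepsilon)+W(r-\alpha'\delta+\alpha\varepsilon)\big]\,d\alpha\,d\alpha'.$$

For a.e. $(\alpha,\alpha')$, one of the two arguments lies to the right of $r$ and the other to the left. So this sum tends to $W(r)+W^-(r)$ as $\varepsilon,\delta\to0$, *whatever the ratio $\varepsilon/\delta$*. The last term of (6) tends to $\int(1_\Omega KW,W)\,d\mu$. Therefore

$$\lim_{\varepsilon,\delta\to0}\Big[(W^\varepsilon_\psi,W^\delta_\psi)_\psi-(W^\varepsilon_\varphi,W^\delta_\varphi)_\varphi\Big]=2\int(1_\Omega F,W)\,dt-\int(1_\Omega KW,W^-)\,d\mu. \tag{10}$$

First take for $\psi$ a constant $\tau\ge\varphi$. Then $W^\varepsilon(\tau)\to W(\tau)$ in $\mathcal H$, so $(W^\varepsilon_\varphi,W^\delta_\varphi)_\varphi$ has a limit as $\varepsilon,\delta\to0$ jointly. Expanding the square gives $\|W^\varepsilon_\varphi-W^\delta_\varphi\|_\varphi\to0$. Thus $\gamma_\varphi W$ exists. For general $\psi$, (10) now becomes (4). This proves (b).

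We record two consequences. First, the trace is *local*: its definition shows that

$$N_\varphi^{1/2}\gamma_\varphi W=N_\psi^{1/2}\gamma_\psi W\ \text{ a.e. on }\{\varphi=\psi\},\qquad \gamma_\tau W=W(\tau)\ \text{ for constant }\tau. \tag{11}$$

Here $\varphi$ and $\psi$ need not be ordered.

Second, apply (6) to $W^\varepsilon$ and $Z\in\mathcal R$, and use (9). Since $Z$ is continuous, the terms containing $K$ cancel in the limit. We obtain

$$(\gamma_\psi W,Z_\psi)_\psi-(\gamma_\varphi W,Z_\varphi)_\varphi=\int\big[(1_\Omega P_0W,Z)+(1_\Omega W,QZ)\big]dt. \tag{12}$$

### 3.4. The estimates

Put $Q_B=Q-B^{\mathsf T}$. We prove (5) together with its counterpart for $Z\in\mathcal R$:

$$\|1_\Omega Z\|_\infty+\|Z_\varphi\|_\varphi+\|Z_\psi\|_\psi\le C\big(\|Z_\theta\|_\theta+\|1_\Omega Q_BZ\|_1\big),\qquad\theta\in\{\varphi,\psi\}. \tag{13}$$

The graphs $\theta_t=(\varphi\vee t)\wedge\psi$ are weakly spacelike. They equal $\varphi$ for $t$ near the left end of $I$, and $\psi$ near the right end. Moreover $\theta_t=t$ on $\{\varphi<t\le\psi\}$, and for $s<t$,

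$$\Omega(\theta_s,\theta_t)=\Omega\cap\big((s,t]\times X\big).$$

To prove (5), set

$$e(t)=\|\gamma_{\theta_t}W\|^2_{\theta_t},\qquad y(t)=\|1_\Omega(t)U(t)\|,\qquad\Phi=\|1_\Omega PW\|_1.$$

To prove (13), set

$$e(t)=\|Z_{\theta_t}\|^2_{\theta_t},\qquad y(t)=\|1_\Omega(t)Z(t)\|,\qquad\Phi=\|1_\Omega Q_BZ\|_1.$$

In both cases $y$ is bounded and left continuous. Let $\nu=\mu+m\,dt$. In the first case use (4), (11) and the pointwise bounds $|W|,|W^-|\le\kappa^{-1}|U|$. In the second case use (6). Either way,

$$\kappa\,y(t)^2\le e(t),\qquad|e(t)-e(s)|\le C\Phi\sup y+C\int_{(s,t]}y^2\,d\nu. \tag{14}$$

Let $e_0$ and $e_1$ be the values of $e$ near the left and right ends of $I$. Then

$$y(t)^2\le C(e_0+\Phi\sup y)+C\int_{r<t}y^2d\nu,\qquad y(t)^2\le C(e_1+\Phi\sup y)+C\int_{r>t}y^2d\nu.$$

In the first inequality we removed a possible atom at $t$, by applying (14) at $t'<t$ and letting $t'\uparrow t$.

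Now iterate either inequality. The set $\{r_1<\dots<r_k\}$ has $\nu^{\otimes k}$-measure at most $\nu(I)^k/k!$, so

$$\sup y^2\le C\exp(C\nu(I))\,(e_i+\Phi\sup y),\qquad i=0,1.$$

Hence $\sup y\le C(e_i^{1/2}+\Phi)$. Inserting this in (14) bounds $e$ as well. This proves (5) and (13).

Apply (5) to the pairs $\tau'\le\varphi$ and $\varphi\le\tau$, with constants $\tau',\tau$ approaching the ends of $I$. It follows that $(P,\gamma_\varphi)$ is bounded and bounded below on $\mathcal W$.

### 3.5. Surjectivity

Let $F\in L^1(I;\mathcal H)$ and $Y_0\in L^2_\varphi$. Let $1_+$ and $1_-$ be the indicator functions of $\{t>\varphi\}$ and $\{t\le\varphi\}$. For $Z\in\mathcal R$ with compact support in time, put

$$\ell_\pm(Z)=\int(1_\pm F,Z)\,dt\ \pm\ (Y_0,Z_\varphi)_\varphi .$$

Apply (13) between $\varphi$ and a constant graph lying beyond the support of $Z$. This gives

$$|\ell_\pm(Z)|\le C\big(\|F\|_1+\|Y_0\|_\varphi\big)\,\|1_\pm Q_BZ\|_1 .$$

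By the Hahn–Banach theorem and the duality $L^1(I;\mathcal H)^*=L^\infty(I;\mathcal H)$, there exist $W_\pm=1_\pm W_\pm\in L^\infty(I;\mathcal H)$ such that

$$-\int(W_\pm,Q_BZ)\,dt=\ell_\pm(Z)\qquad\text{for all such }Z. \tag{15}$$

Let $W=W_++W_-$. When the two equations (15) are added, the surface terms cancel. Taking $Z=\zeta(t)z$ with $\zeta\in C_c^\infty(I)$ and $z\in\mathcal D$, we see that $W\in\mathcal W$ and $PW=F$.

We may therefore apply (12), with $\psi$ a constant beyond the support of $Z$. Together with (15), it gives

$$-(\gamma_\varphi W,Z_\varphi)_\varphi=\int(1_+F,Z)\,dt+\int(W_+,Q_BZ)\,dt=-(Y_0,Z_\varphi)_\varphi .$$

Take $Z=\zeta(t)z$ with $\zeta=1$ on the range of $\varphi$. Since $\mathcal D$ is dense in $\mathcal H$, we get $N_\varphi(\gamma_\varphi W-Y_0)=0$. That is, $\gamma_\varphi W=Y_0$ in $L^2_\varphi$. This completes the proof of Theorem 4. ∎

## 4. Proof of Theorem 1

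### 4.1. Reduction to a system

Take $E=\mathbb R\oplus\mathbb R\oplus TX$. For $W=(u,v,j)$, define

$$MW=(u,\ \rho v+\beta\cdot p,\ p),\qquad\text{where }p=A^{-1}(j+\beta v).$$

Then $MW\cdot\tilde W=u\tilde u+\rho v\tilde v+Ap\cdot\tilde p$. So $M$ is symmetric and uniformly positive. It is also a Lipschitz function of $G$ on the range allowed by (H1). Thus it satisfies (M), with a smaller $\kappa$ and a multiple of $\mu$, both determined by the original $\kappa$.

Regard $\nabla$ as a closed operator in $L^2$ with domain $V$, and put

$$D(u,v,j)=(0,\nabla^*j,-\nabla v),\qquad\mathcal D=L^2\oplus V\oplus\operatorname{dom}\nabla^* .$$

This operator is skew-adjoint. Multiplication by $\chi\in W^{1,\infty}$ preserves $V$. By duality it preserves $\operatorname{dom}\nabla^*$, with $\nabla^*(\chi j)=\chi\nabla^*j-\nabla\chi\cdot j$. Hence (D) holds with $\sigma(\xi)W=(0,-\xi\cdot j,-v\xi)$. Finally, set $BW=(-v,0,0)$.

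On a graph $\varphi$, the third component of $N_\varphi W$ is $q:=p+v\nabla\varphi$. Completing the square gives

$$N_\varphi W\cdot W=u^2+A_\varphi q\cdot q+wv^2. \tag{16}$$

So the two definitions of "weakly spacelike" agree. The coordinates $(u,q,v)$ identify $L^2_\varphi$ with $L^2(X)\oplus L^2(X;TX)\oplus L^2(X,w\,dx)$.

For $u\in\mathcal F$, the function $W[u]=(u,u_t,A\nabla u-\beta u_t)$ belongs to $\mathcal W$. It satisfies $p=\nabla u$ and $PW[u]=(0,\Box u,0)$.

### 4.2. The constraint, and the case $L_1=0$

Let $W=(u,v,j)\in\mathcal W$ be any solution of $PW=(0,f,0)$. The first equation says that $u_t=v$. Hence the first component of $W^\varepsilon_\varphi$ tends to $u_\varphi$, and the second equals $(u_{\varphi+\varepsilon}-u_\varphi)/\varepsilon$. By Theorem 4(b), the limit $\dot u_\varphi$ exists, and $\gamma_\varphi W$ has coordinates $(u_\varphi,q,\dot u_\varphi)$ for some $q\in L^2(X;TX)$.

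Apply (12) with $\psi$ a constant $\tau\ge\varphi$ and with $Z=(0,0,k)$, where $k\in\operatorname{dom}\nabla^*$. We get

$$(p(\tau)-q,\,k)=\Big(\int_\varphi^\tau v\,dt,\ \nabla^*k\Big)=(u(\tau)-u_\varphi,\ \nabla^*k).$$

Since $\nabla^{**}=\nabla$, the function $u(\tau)-u_\varphi$ belongs to $V$ and has gradient $p(\tau)-q$. Therefore the property

$$u_\varphi\in V\quad\text{and}\quad q=\nabla(u_\varphi) \tag{17}$$

holds on every weakly spacelike graph, constants included, as soon as it holds on one.

If $u\in\mathcal F$, then $W[u]$ satisfies (17) on almost every constant graph, and so on all weakly spacelike graphs. With Theorem 4(a), this proves Theorem 1(a). It also shows that $\mathcal E_\varphi(u)=\|\gamma_\varphi W[u]\|_\varphi^2$.

Part (c) follows from (4). Indeed, for absolutely continuous $\mu$ we have $W^-=W$ and $K\,d\mu=M_t\,dt$, while

$$M_tW\cdot W=\rho_tv^2+2v\,\beta_t\cdot p-A_tp\cdot p .$$

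Now let $(f,u_0,u_1)\in L^1(I;L^2)\oplus V\oplus L^2(X,w\,dx)$. By Theorem 4(d), there is a unique $W$ with $PW=(0,f,0)$ whose trace has coordinates $(u_0,\nabla u_0,u_1)$. By (17), $u(t)\in V$ and $p(t)=\nabla u(t)$ for all $t$. Thus $u\in\mathcal F$, $W=W[u]$ and $\Box u=f$. Together with (5), this proves (b) when $L_1=0$.

### 4.3. Lower order terms

For $\lambda\in[0,1]$, put $T_\lambda u=(\Box u+\lambda L_1u,\,u_\varphi,\,\dot u_\varphi)$. By (H3), these operators are bounded on $\mathcal F$ and norm continuous in $\lambda$. We know that $T_0$ is an isomorphism. By the method of continuity, it suffices to prove that $\|u\|_{\mathcal F}\le C\|T_\lambda u\|$ uniformly in $\lambda$.

Let $e_+(t)=\mathcal E_{\varphi\vee t}(u)^{1/2}$ and $e_-(t)=\mathcal E_{\varphi\wedge t}(u)^{1/2}$. By (11), these functions are bounded and measurable, and

$$\|1_\pm W[u](t)\|\le Ce_\pm(t).$$

The function $u_{\varphi\vee t}$ belongs to $V$, has $H^1$ norm at most $Ce_+(t)$, and equals $u(t)$ on $\{\varphi<t\}$. The same holds for $u_{\varphi\wedge t}$, with $e_-(t)$ and $\{\varphi\ge t\}$. So (H3) gives

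$$\|1_\pm L_1u(t)\|_{L^2}\le Cm(t)\,e_\pm(t).$$

Apply (5) to the pairs $\varphi\le\varphi\vee t$ and $\varphi\wedge t\le\varphi$. We obtain

$$e_+(t)\le C\|T_\lambda u\|+C\int_{s<t}m\,e_+\,ds,\qquad e_-(t)\le C\|T_\lambda u\|+C\int_{s>t}m\,e_-\,ds.$$

Gronwall's lemma gives $\|W[u]\|_\infty\le C\|T_\lambda u\|$. The bound on $\Box u$ then follows from (H3). ∎

## 5. Proof of Theorem 3

Use the coordinate $x\in(-2,2)$, and put

$$y=t-x,\qquad z=t+x,\qquad a=e^{2q},\qquad R=e^q(u_t-u_x),\qquad L=e^q(u_t+u_x).$$

For $v=u_t$ and $p=u_x$, equation (3) is the system $p_t=v_x$, $(av)_t=(ap)_x$. From a solution of this system with $p(s)=\partial_xu(s)$, one recovers $u(t)=u(s)+\int_s^tv$. Where $q$ is smooth, the system is equivalent to

$$\partial_zR=-q_yL,\qquad\partial_yL=-q_zR. \tag{18}$$

The energy is $\frac12\int(R^2+L^2)\,dx$. Let $S(t,s)$ be the propagator of (18) on $L^2(X)^2$, and let $S_0(t-s)$ be the unitary propagator for $q=0$.

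### 5.1. A kernel that distinguishes time slices from a null staircase

Fix $\chi\in C_c^\infty((0,\frac12))$ with $\int\chi=0$ and $\|\chi\|_{L^2}=1$. For $1\le i,j\le J$, let $h_{ij}=1/(j-i)$ if $i\ne j$, and let $h_{ii}=0$. By Hilbert's inequality, this matrix has operator norm at most $\pi$. For $\eta>0$, define

$$r(y,z)=\eta\sum_{i,j}h_{ij}\,\chi(y-Ji)\,\chi(z+j),$$

and regard $r$ as the kernel of an operator on $L^2(\mathbb R)$.

Row $i$ of this sum is supported in $J(i-1)<y+z<Ji$. So a half-plane $\{y+z<\alpha\}$ contains some complete rows and part of at most one further row. The complete rows together have norm at most $\pi\eta$. The partial row has Hilbert–Schmidt norm at most $\pi\eta$. Taking the difference of two half-planes gives

$$\big\|r\,1_{\{\alpha<y+z<\alpha'\}}\big\|_{L^2\to L^2}\le4\pi\eta\qquad\text{for all }\alpha<\alpha'. \tag{19}$$

Let $\ell=J(J+1)$. The support of $r$ lies in the interior of the square $[0,\ell]\times[-\ell,0]$. Let $\Gamma$ be the staircase from $(0,0)$ to $(\ell,-\ell)$ formed by the horizontal segments $[Ji,J(i+1)]\times\{-i\}$, for $0\le i\le J$, completed by vertical segments. In the variables $(t,x)$ it is a graph with slopes $\pm1$, and $r=0$ on it.

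Put $f(z)=J^{-1/2}\sum_j\chi(z+j)$, so that $\|f\|_{L^2}=1$ and $\int f=0$. Truncating the kernel along $\Gamma$ gives the smooth function

$$g(y):=\int_{z<-\lfloor y/J\rfloor}r(y,z)f(z)\,dz=\eta J^{-1/2}\sum_{i<j}h_{ij}\,\chi(y-Ji).$$

Pairing $g$ with the unit vector $J^{-1/2}\sum_i\chi(y-Ji)$, we find

$$\|g\|_{L^2}\ge\frac\eta J\sum_{i<j}\frac1{j-i}\ge\eta(\log J-1). \tag{20}$$

In the variables $(t,x)$, the square is a diamond, and $\Gamma$ joins its left and right corners. By translations and $L^2$-unitary dilations in $y$ and $z$, we can move $r,\Gamma,f,g$ to any other diamond. This preserves (19) and (20).

### 5.2. One block

For $k\ge1$, put

$$(t_k,x_k)=-2^{-k}\big(\tfrac12,1\big),\qquad d_k=2^{-k}/10,\qquad\eta_k=2^{-k}/100,$$

and let $\Delta_k=\{|t-t_k|+|x-x_k|\le d_k\}$. The time intervals $I_k=[t_k-d_k,t_k+d_k]$ are disjoint.

Place the construction of §5.1 in $\Delta_k$, with $\eta=\eta_k$ and with $J$ so large that $\|g\|_{L^2}^2\ge2k$. Call the staircase $\Gamma_k$, and define

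$$q_k=\lambda^{-1}\sin(\lambda y)\,r(y,z).$$

We will take $\lambda=\lambda_k$ large. In this subsection, constants may depend on $k$ but not on $\lambda$.

*Regularity.* Between two points at distance $s$, the function $q_k$ changes by at most $C\min(s,\lambda^{-1})$. Also

$$\sup_{s>0}\frac{\min(s,\lambda^{-1})}{\omega(s)}\le\sup_{s\le1/\lambda}\frac s{\omega(s)}\longrightarrow0\qquad(\lambda\to\infty).$$

So for large $\lambda$ we have $|q_k|\le2^{-k-2}$, and $q_k$ has modulus of continuity $2^{-k-2}\omega$.

*The propagator.* On $I_k\times X$, compare (18) for $q=q_k$ with the model system

$$\partial_zR=-\cos(\lambda y)\,r\,L,\qquad\partial_yL=0. \tag{21}$$

The coefficients of the two systems are bounded uniformly in $\lambda$, and they differ by $O(\lambda^{-1})$. By Duhamel's formula and Gronwall's lemma, their propagators differ by $O(\lambda^{-1})$ in operator norm, both on $L^2$ and on $L^\infty$.

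In (21), $L$ is transported freely. Between times $s$ and $t$, the profile $R(y)$ changes by

$$-\cos(\lambda y)\int_{2s-y}^{2t-y}r(y,z)L(z)\,dz.$$

By (19), for large $\lambda$ we therefore have

$$\|S(t,s)-S_0(t-s)\|_{L^2\to L^2}\le5\pi\eta_k\qquad(s,t\in I_k). \tag{22}$$

*Two test solutions.* Consider the two solutions of (3) on $I_k\times X$ whose Cauchy data at time $t_k-d_k$ are those of the free wave

$$\frac12\int_{-\infty}^yR^{\rm in}+\frac12\int_{-\infty}^zf,\qquad\text{where }R^{\rm in}=0\ \text{ or }\ R^{\rm in}=\big(\lambda^{-1}\sin(\lambda y)g(y)\big)'.$$

The two primitives are supported in the $y$-range and the $z$-range of $\Delta_k$, respectively. Each solution differs from its free wave only in the causal future of $\Delta_k$. Hence its Cauchy data at time $t_k$ are supported in $|x-x_k|\le d_k$.

By comparison with (21), we have $L=f(z)+O(\lambda^{-1})$ on $\Gamma_k$. On the horizontal segments of $\Gamma_k$ we also have

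$$R=R^{\rm in}(y)-\cos(\lambda y)g(y)+O(\lambda^{-1}).$$

Since $q_k=0$ on $\Gamma_k$,

$$\int_{|x-x_k|\le d_k}\big|\partial_x(u|_{\Gamma_k})\big|^2dx=\frac12\int_{\rm horizontal}R^2\,dy+\frac12\int_{\rm vertical}L^2\,dz. \tag{23}$$

Put $\Theta=\frac12+\frac14\|g\|_{L^2}^2$, so that $2\Theta>k$. Let $\lambda\to\infty$. For the first solution, the initial energy is $\frac12$ and (23) tends to $\Theta$. For the second, the initial energy tends to $\Theta$ and (23) tends to $\frac12$.

Fix $\lambda_k$ so large that the regularity bounds and (22) hold, and that the ratio of (23) to the initial energy is greater than $k$ for the first solution and less than $1/k$ for the second.

### 5.3. Assembling the blocks

Let $q=\sum_kq_k$ and $a=e^{2q}$. Then $\frac12\le a\le2$, the function $a$ has modulus of continuity $\omega$, and it is smooth away from $(0,0)$. Also $a=1$ for $t\ge0$.

*Proof of (i).* For $s,t<0$, the operator $S_0(-t)S(t,s)S_0(s)$ is a product with at most one factor for each $k$. By (22), the $k$-th factor is within $5\pi\eta_k$ of the identity. These bounds have sum $\pi/20$. So the product and its inverse have norm at most $e^{\pi/20}<\sqrt2$, and both converge in operator norm as $t\uparrow0$.

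Continue by $S_0$ for $t\ge0$. We obtain a strongly continuous, invertible propagator on $\mathbb R$ with the asserted energy bound. Since $p$ and $av$ are continuous in $L^2$, the equations hold across $t=0$.

Conversely, any solution in the stated class is given by these propagators on $t<0$ and on $t>0$, where the coefficients are smooth. The equations make $(p,av)$ weakly continuous at $t=0$. This gives uniqueness.

*Proof of (ii).* The right corner of $\Delta_k$ and the left corner of $\Delta_{k+1}$ differ by $0.25\cdot2^{-k}$ in $t$ and by $0.35\cdot2^{-k}$ in $x$. So they can be joined by a graph made of two null segments. In the same way, join $(0,0)$ to the left corner of $\Delta_1$ around the rest of the circle. Together with the staircases $\Gamma_k$, these pieces form the graph of a $1$-Lipschitz function $\varphi$ with $|\varphi'|=1$ a.e.

By (i), the two test solutions of block $k$ extend to all times. By finite propagation speed, they vanish where

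$$|t-t_k|\le\operatorname{dist}\big(x,[x_k-d_k,x_k+d_k]\big),\qquad|x-x_k|\ge d_k.$$

(This is classical on each side of $t=0$, and passes through $t=0$ by continuity.) Since $\varphi(x_k\pm d_k)=t_k$, their traces $u_\varphi$ are supported in $|x-x_k|\le d_k$.

By Poincaré's inequality, $\|u_\varphi\|_{H^1}^2$ is comparable to (23). By Poincaré's inequality at time $t_k$ and by (i), $\|(u,u_t)(0)\|^2_{H^1\oplus L^2}$ is comparable to the energy. Both comparisons are uniform in $k$. Letting $k\to\infty$ proves the first assertion of (ii).

Finally, the map from Cauchy data to $u_\varphi\in L^2(X)$ is bounded. If all traces belonged to $H^1$, the closed graph theorem would make this map bounded into $H^1$, contradicting the first family of test solutions. If every element of $H^1$ were the trace of exactly one solution, the resulting solution operator would have closed graph. It would then be bounded, contradicting the second family. ∎
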